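# Sharp thresholds for a second positive solution of mixed local–nonlocal concave–critical problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+\varepsilon(-\Delta)^su=\lambda u^p+u^{2^*-1}$, $0<p<1$, in a smooth bounded domain of $\mathbb R^n$. Positive solutions exist for $0<\lambda\le\Lambda_\varepsilon$. We show that a second positive solution exists just below $\Lambda_\varepsilon$ for all $n\ge3$, $s\in(0,1)$ and $\varepsilon>0$. In a star-shaped domain, it exists for every $\lambda\in(0,\Lambda_\varepsilon)$ if and only if $n+4s<6$. For $n+4s\ge6$ and small $\varepsilon$, we find an explicit scale $\ell(\varepsilon)\to0$ such that there are two solutions whenever $C\ell(\varepsilon)\le\lambda<\Lambda_\varepsilon$. This scale is optimal: in strictly star-shaped domains the solution is unique for $\lambda\le c\,\ell(\varepsilon)$.

## 1. Introduction

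Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded connected open set with smooth boundary. Let $s,p\in(0,1)$ and $q=2^*-1=\frac{n+2}{n-2}$. For $\varepsilon,\lambda>0$ consider

$$
Lu:=-\Delta u+\varepsilon(-\Delta)^su=\lambda u^p+u^q,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\mathbb R^n\setminus\Omega. \tag{P}
$$

Solutions are weak solutions in $X=H_0^1(\Omega)$, extended by zero. As in [BV], the bilinear form of $L$ is

$$
\mathcal B(u,v)=\int\nabla u\cdot\nabla v+\varepsilon\iint_{\mathbb R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .
$$

We write $\|u\|^2=\mathcal B(u,u)=\int|\nabla u|^2+\varepsilon[u]_s^2$.

### Previous results

Theorem numbers refer to arXiv versions.

For $\varepsilon=0$, Ambrosetti, Brezis and Cerami [ABC] proved that there are two solutions for every $\lambda$ below the extremal value. For $\varepsilon>0$, there is $\Lambda_\varepsilon\in(0,\infty)$ such that (P) is solvable exactly when $\lambda\le\Lambda_\varepsilon$ ([AMT]; [BBD, Theorem 1.1]). The following is known about a second solution.

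- Biagi and Vecchi [BV, Theorem 1.4] obtain one when both $\lambda$ and $\varepsilon$ are small. They cover all of $(0,\Lambda_\varepsilon)$ when $n=3$ and $s<1/2$ [BV, Corollary 1.5].
- Bhakta, Biswas and Das [BBD, Theorem 1.2] extend the first result to quasilinear operators, for $\lambda<\lambda^\#$ and $\varepsilon<\varepsilon_\lambda$. In their introduction they also observe that the required energy estimate holds at $\varepsilon=1$ if $n+4s<6$.
- The hypotheses of Dhanya, Giacomoni and Jana [DGJ, Theorem 1.4], specialised to (P), reduce to $n=3$, $s<1/2$ and small $\lambda$.
- Dhanya and Pramanik [DP] prove global multiplicity for the singular analogue of (P). For our operator and critical growth they again require $n=3$, $s<1/2$. They note that the small-$\varepsilon$ results leave an interval below $\Lambda_\varepsilon$ unresolved.

### New results

For $n+4s\ge6$ and $0<\varepsilon<1$, set

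$$
\theta=\frac{n-4+|(n-2)p-2|}{2(n+2s-4)}>0,\qquad
\ell(\varepsilon)=\begin{cases}\varepsilon^\theta,&p\ne\frac2{n-2},\\ \varepsilon^\theta/|\log\varepsilon|,&p=\frac2{n-2}.\end{cases}
$$

**Theorem 1 (multiplicity).**

(a) For every $\varepsilon>0$, (P) has exactly one solution at $\lambda=\Lambda_\varepsilon$, and at least two for all $\lambda<\Lambda_\varepsilon$ sufficiently close to $\Lambda_\varepsilon$.

(b) If $n+4s<6$, (P) has at least two solutions for all $\varepsilon>0$ and $0<\lambda<\Lambda_\varepsilon$.

(c) If $n+4s\ge6$, there are $C_*,\varepsilon_*>0$ such that (P) has at least two solutions whenever
$$0<\varepsilon\le\varepsilon_*,\qquad C_*\ell(\varepsilon)\le\lambda<\Lambda_\varepsilon .$$

As $\varepsilon\to0$ we have $\ell(\varepsilon)\to0$, while $\Lambda_\varepsilon$ stays bounded away from zero (Lemma 6).

We call $\Omega$ *star-shaped* if, after a translation, $t\Omega\subset\Omega$ for $0<t\le1$. Then $x\cdot\nu\ge0$ on $\partial\Omega$, where $\nu$ is the outer normal. We call it *strictly star-shaped* if moreover $x\cdot\nu>0$.

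**Theorem 2 (uniqueness).** Let $n+4s\ge6$.

(a) If $\Omega$ is star-shaped, then for every $\bar\varepsilon>0$ there is $c_*>0$ such that (P) has exactly one solution whenever $0<\varepsilon\le\bar\varepsilon$ and $0<\lambda\le c_*\varepsilon$.

(b) If $\Omega$ is strictly star-shaped, there are $c_*,\varepsilon_*>0$ such that (P) has exactly one solution whenever
$$0<\varepsilon\le\varepsilon_*,\qquad 0<\lambda\le c_*\ell(\varepsilon).$$

Uniqueness holds among all solutions, with no assumption on energy or symmetry. In particular, **on a star-shaped domain and for any fixed $\varepsilon>0$, the Ambrosetti–Brezis–Cerami multiplicity theorem holds for (P) if and only if $n+4s<6$.**

Theorem 1(b) is anticipated by the observation in [BBD] quoted above. The main new results are the other statements. Theorem 1(a) needs no smallness of $\varepsilon$ in any dimension. Theorem 1(c) removes the smallness of $\lambda$ and reaches $\Lambda_\varepsilon$. Theorem 2 shows that the dimension condition in (b) and the scale in (c) are optimal. We do not determine the number of solutions between the uniqueness and multiplicity ranges.

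**A correction.** Theorem 1.4 of [BV] is worded with a bound $\varepsilon<\varepsilon_0$ independent of $\lambda\in(0,\lambda_\star)$, but its proof fixes $\lambda$ first [BV, Lemma 5.2]. By Theorem 2, the dependence on $\lambda$ cannot be removed when $n+4s\ge6$. In that range Theorem 2 also rules out the uniformity asserted in [BBD, Remark 1.3] for our operator. After multiplying $u$ by a constant, it likewise rules out the case of [DGJ, Theorem 1.3] with our operator and constant weights.

The key to Theorem 2 is Lemma 4. It shows that a positive supersolution of $Lv=v^q$ satisfies $\int v^{2+s(q-1)}\le C[v]_s^2$. The exponent $2+s(q-1)$ is at least $q$ exactly when $n+4s\ge6$.

## 2. Linear estimates

Fix $\bar\varepsilon\geq1$ and let $\varepsilon\le\bar\varepsilon$. Unless stated otherwise, $c,C>0$ depend only on $n,s,p,\Omega,\bar\varepsilon$. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and

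$$Y=\{w\in C^1(\overline\Omega):w|_{\partial\Omega}=0\}\subset X,\qquad Y_+=\{w\in Y:\inf_\Omega w/d>0\}.$$

The map $w\mapsto\inf w/d$ is continuous on $Y$, so $Y_+$ is open. Differential inequalities are understood weakly in $\Omega$.

Besides the solvability range $(0,\Lambda_\varepsilon]$, we use two known facts; see [BV, Theorems 2.3 and 2.4], based on [SVWZ, AC, BDVV].

- **Maximum principle.** If $w\in X$ and $Lw\ge0$, then $w\ge0$. If also $w\in Y\setminus\{0\}$, then $w\in Y_+$. For $\varepsilon=0$ this is classical.
- **Regularity.** Every solution of (P) belongs to $Y$, hence to $Y_+$.

These results hold for every $\varepsilon>0$, since a rescaling $u\mapsto t^{(n-2)/2}u(t\,\cdot)$ reduces the problem to $\varepsilon=1$.

Fix $\beta$ with $\max\{2s-1,1-p\}<\beta<1$. Let $Z$ be the space of functions on $\Omega$ with $\|g\|_Z=\|d^\beta g\|_\infty<\infty$. By Hardy's inequality, $Z\subset X^*$.

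**Lemma 3.** The operator $L^{-1}:Z\to Y$ is compact. For $g\in Z$ and $v=L^{-1}g$, we have $\Delta v\in Z$ and

$$\|v\|_{C^1(\overline\Omega)}\le C\|g\|_Z,\tag{1}$$

$$\|g+\Delta v\|_{L^1(\Omega)}\le C\varepsilon\|\Delta v\|_{L^1(\Omega)}.\tag{2}$$

Moreover $L^{-1}(d^p)\ge c_0d$, with $c_0>0$ independent of $\varepsilon$.

*Proof.* Let $\mathcal G$ be the inverse of the Dirichlet Laplacian, with kernel $G$. The classical bound [GW]
$$|\nabla_xG(x,y)|\le C|x-y|^{1-n}\min\{1,d(y)/|x-y|\}$$
gives $|\nabla_xG(x,y)|\,d(y)^{-\beta}\le C|x-y|^{1-\beta-n}$. By uniform integrability, $x\mapsto\nabla_xG(x,\cdot)d^{-\beta}$ is continuous from $\overline\Omega$ to $L^1(\Omega)$. Hence $\mathcal G:Z\to Y$ is compact.

For $g\in Z$, the zero extension of $w=\mathcal Gg$ satisfies
$$-\Delta w=\mu:=g\,dx|_\Omega+\partial_\nu w\,d\sigma|_{\partial\Omega}\quad\text{in }\mathbb R^n.$$
Since $|w|\le\mathcal G|g|$, the divergence theorem gives $\int_{\partial\Omega}|\partial_\nu w|\le\|g\|_1$. By the Fourier transform,
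$$\mathcal Tg(x):=(-\Delta)^sw(x)=c_{n,s}\int|x-y|^{2-2s-n}\,d\mu(y),\qquad x\in\Omega.$$
In particular $\|\mathcal Tg\|_{L^1(\Omega)}\le C\|g\|_{L^1(\Omega)}$.

Let $\|g\|_Z\le1$ and choose $\max\{0,2s-1\}<\alpha<\beta$. The region $|x-y|<d(x)/2$ contributes at most $Cd(x)^{2-2s-\beta}\le Cd(x)^{-\alpha}$ to the integral. Elsewhere the kernel is at most
$$Cd(x)^{-\alpha}|x-y|^{2-2s+\alpha-n}.$$
The last exponent exceeds $1-n$. So this power of $|x-y|$ has uniformly bounded integrals over $\Omega$, over $\partial\Omega$, and over the nearby hypersurfaces $\{d=t\}$. Since $\beta<1$, the coarea formula gives $|\mathcal Tg|\le Cd^{-\alpha}$. The functions $\mathcal Tg$ are also equicontinuous on compact subsets of $\Omega$. As $\alpha<\beta$, the operator $\mathcal T:Z\to Z$ is compact.

Now $L\mathcal G=I+\varepsilon\mathcal T$ is injective for every $\varepsilon\ge0$, by coercivity of $\mathcal B$. By the Fredholm alternative it is invertible, and its inverse is norm-continuous in $\varepsilon\in[0,\bar\varepsilon]$. The formula $L^{-1}=\mathcal G(I+\varepsilon\mathcal T)^{-1}$ proves compactness, (1), and $\Delta v\in Z$. The identity $g+\Delta v=\varepsilon\mathcal T(-\Delta v)$ proves (2).

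Finally, the functions $L^{-1}(d^p)$, $0\le\varepsilon\le\bar\varepsilon$, form a compact subset of $Y_+$. This gives $c_0$. ∎

The next lemma combines Picone's inequality with a form of the Löwner–Heinz inequality.

**Lemma 4.** Let $\psi\in Y_+$ and $0\le V\in C(\Omega)$ satisfy $L\psi\ge V\psi$. Then for all $\phi\in X$,

$$\int V\phi^2\le\|\phi\|^2,\qquad \int V^s\phi^2\le C[\phi]_s^2,\tag{3}$$

where $C$ does not depend on $V$ or $\psi$.

*Proof.* For $\phi\in C_c^\infty(\Omega)$, test with $\phi^2/\psi$. We have $\nabla\psi\cdot\nabla(\phi^2/\psi)\le|\nabla\phi|^2$ and
$$(\psi(x)-\psi(y))\Big(\frac{\phi^2}{\psi}(x)-\frac{\phi^2}{\psi}(y)\Big)\le(\phi(x)-\phi(y))^2 .$$
This gives the first inequality, which extends to $X$ by density and Fatou's lemma.

Let $\mathcal E$ be a linear extension operator from $\mathbb R^n\setminus\overline\Omega$ to $\mathbb R^n$ that is bounded in both $L^2$ and $H^1$. Set $\Pi w=w-\mathcal E(w|_{\mathbb R^n\setminus\overline\Omega})$. Then $\Pi$ is bounded on $L^2(\mathbb R^n)$ and from $H^1(\mathbb R^n)$ to $X$, and $\Pi\phi=\phi$ for $\phi\in X$.

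Put $\omega(\xi)=1+|\xi|^2$ and, for $t>0$, define $\phi_t$ by $\widehat{\phi_t}=\widehat\phi/(1+t\omega)$. For $b\ge0$ and real $y,z$ we have $\frac b{1+b}y^2\le(y-z)^2+bz^2$. Therefore

$$
\begin{aligned}
\int_\Omega\frac{tV}{1+tV}\phi^2&\le\|\Pi(\phi-\phi_t)\|_2^2+t\int V(\Pi\phi_t)^2\\
&\le C\big(\|\phi-\phi_t\|_2^2+t\|\phi_t\|_{H^1}^2\big)=C\int\frac{t\omega}{1+t\omega}|\widehat\phi|^2 .
\end{aligned}
$$

Integrate against $t^{-1-s}dt$, using $\int_0^\infty\frac{tb}{1+tb}t^{-1-s}dt=c_sb^s$. We obtain
$$\int V^s\phi^2\le C\int\omega^s|\widehat\phi|^2\le C[\phi]_s^2,$$
where the last step is the fractional Poincaré inequality. ∎

**Lemma 5.** Let $u_1,u_2\in Y_+$ with $Lu_1,Lu_2$ bounded. Let $\Phi\in C^2((0,\infty)^2)$ be concave and homogeneous of degree one. Put $w=\Phi(u_1,u_2)$ and $a_i=\partial_i\Phi(u_1,u_2)$ in $\Omega$. Then $w\in Y$ and $Lw\ge a_1Lu_1+a_2Lu_2$.

*Proof.* The ratio $u_2/u_1$ extends to a positive continuous function on $\overline\Omega$. Hence $a_i\in C(\overline\Omega)$ and $w\in Y$. Let $0\le\varphi\in C_c^\infty(\Omega)$. By concavity,
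$$\nabla w\cdot\nabla\varphi-\sum_i\nabla u_i\cdot\nabla(a_i\varphi)=-\varphi\sum_{i,j}\partial_{ij}\Phi\,\nabla u_i\cdot\nabla u_j\ge0 .$$
For $x\in\Omega$ and $y\in\mathbb R^n$, concavity and homogeneity also give
$$w(x)-w(y)\ge\sum_ia_i(x)(u_i(x)-u_i(y)).$$
Multiply by $\varphi(x)$, add the same inequality with $x$ and $y$ exchanged, and integrate against $|x-y|^{-n-2s}$. Together with the local inequality, this yields $\mathcal B(w,\varphi)\ge\sum_i\mathcal B(u_i,a_i\varphi)$. ∎

## 3. The minimal solution and the extremal parameter

Write
$$f_\lambda(t)=\lambda t^p+t^q,\qquad m=\lambda^{1/(1-p)},\qquad\Lambda=\Lambda_\varepsilon .$$
Note that $\lambda m^p=m$. A *supersolution* is a function $w\in Y_+$ with $Lw\ge f_\lambda(w)$. We repeat the usual construction of the minimal solution in order to obtain uniform constants.

**Lemma 6.** If a supersolution exists, then (P) has a solution $u_\lambda$ lying below every supersolution, and
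$$u_\lambda\ge c\,m\,d.\tag{4}$$
There is $\lambda_0\in(0,1)$, independent of $\varepsilon$, such that $\lambda_0\le\Lambda\le C$ and
$$\|u_\lambda\|_{C^1(\overline\Omega)}\le Cm\qquad\text{for }\lambda\le\lambda_0.\tag{5}$$

*Proof.* Let $w$ be a supersolution and $t=\inf w/d>0$. Then $Lw\ge\lambda t^pd^p$, so $t\ge c_0\lambda t^p$ by Lemma 3. Thus $w\ge w_0:=(c_0\lambda)^{1/(1-p)}d$.

Define $w_{j+1}=L^{-1}f_\lambda(w_j)$. Lemma 3 gives $w_1\ge w_0$. By the maximum principle, the sequence increases and stays below every supersolution. By compactness it converges in $Y$ to the required solution.

Let $\zeta=L^{-1}1\in Y_+$, so that $\zeta\le C_0$ by (1). Fix $M>0$ with $M\ge2(MC_0)^p$. For $\lambda\le\lambda_0$ small enough,
$$f_\lambda(Mm\zeta)\le m(MC_0)^p+(MmC_0)^q\le Mm .$$
Thus $Mm\zeta$ is a supersolution and $0\le Lu_\lambda\le Mm$. Now (1) gives (5).

Finally, $f_\lambda(t)\ge\lambda^{(q-1)/(q-p)}t$ for all $t>0$. The first inequality in (3), with one fixed $\phi\ne0$, gives $\Lambda\le C$. ∎

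Although $f_\lambda$ is not convex, $f_\lambda(t)/t$ is a convex function of $\log t$. The next lemma uses this.

**Lemma 7.** (i) For $\lambda<\Lambda$ there is $\sigma=\sigma(\lambda,\varepsilon)>0$ such that
$$(1+\sigma)\int f_\lambda'(u_\lambda)\phi^2\le\|\phi\|^2\qquad\text{for all }\phi\in X.$$
(ii) For $\lambda=\Lambda$, the only solution is $u_\Lambda$.

*Proof.* (i) Let $u=u_\lambda$ and $w=u_\Lambda$. Then $w\ge u$, $w\ne u$ and $L(w-u)\ge0$, so $w-u\in Y_+$. Hence $z=\log(w/u)$ lies between two positive constants.

Apply Lemma 5 with $\Phi(a,b)=a\log(b/a)$. The function $\psi=uz\in Y_+$ satisfies
$$L\psi\ge(z-1)f_\lambda(u)+e^{-z}f_\lambda(ue^z)+(\Lambda-\lambda)e^{-z}w^p .$$
Since $z-1+e^{(j-1)z}\ge jz$ for $j=p$ and $j=q$, the first two terms sum to at least $f'_\lambda(u)\psi$. The last term is at least a positive multiple of $d^p$, while $f_\lambda'(u)\psi$ is at most a multiple of $d^p$. So $L\psi\ge(1+\sigma)f_\lambda'(u)\psi$ for some $\sigma>0$, and Lemma 4 applies.

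(ii) Let $u=u_\Lambda$ and suppose $w\ne u$ is another solution. As above, $\log(w/u)\ge z_0>0$. By Lemma 5, $\psi=\sqrt{uw}\in Y_+$ satisfies
$$L\psi\ge\frac\psi2\Big(\Lambda(u^{p-1}+w^{p-1})+u^{q-1}+w^{q-1}\Big)\ge\Lambda\cosh\Big(\frac{(1-p)z_0}2\Big)\psi^p+\psi^q .$$
By Lemma 6, (P) is then solvable for a parameter larger than $\Lambda$, a contradiction. ∎

**Proof of Theorem 1(a).** Uniqueness at $\Lambda$ is Lemma 7(ii).

By Lemma 3, the map $N_\lambda(w)=L^{-1}f_\lambda(w_+)$ is continuous in $(\lambda,w)$ and sends bounded sets to relatively compact subsets of $Y$. Choose an open ball $D\subset Y$ centred at $u_\Lambda$ with $\overline D\subset Y_+$. Fixed points of $N_\lambda$ in $\overline D$ are solutions of (P).

By uniqueness, $N_\Lambda$ has no fixed point on $\partial D$. By compactness, neither has $N_\lambda$ for $\lambda$ near $\Lambda$. So the Leray–Schauder degree $\deg(I-N_\lambda,D,0)$ is constant for such $\lambda$. It equals zero, because there are no solutions for $\lambda>\Lambda$.

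Since $cmd\le u_\lambda\le u_\Lambda$, compactness and uniqueness give $u_\lambda\to u_\Lambda$ in $Y$ as $\lambda\uparrow\Lambda$. Hence $u_\lambda\in D$ for $\lambda<\Lambda$ close to $\Lambda$.

For fixed $\lambda$, the ratio $|\phi|/u_\lambda$ is bounded by a constant times $\|\phi\|_Y$. By Taylor's formula, $N_\lambda$ is therefore Fréchet differentiable at $u_\lambda$, with derivative $\phi\mapsto L^{-1}(f_\lambda'(u_\lambda)\phi)$. By Lemma 7(i), $1$ is not an eigenvalue of this derivative. Thus $u_\lambda$ is an isolated fixed point of index $\pm1$. Since the degree is zero, $D$ contains another fixed point. ∎

## 4. The mountain-pass solution

Let $u=u_\lambda$ and $f=f_\lambda$. For $t\ge0$ write
$$g(x,t)=f(u+t)-f(u)=t^q+h(x,t),$$
where
$$h=\lambda\big((u+t)^p-u^p\big)+k,\qquad k=(u+t)^q-u^q-t^q .$$
Set $g=h=0$ for $t<0$, and $H(x,t)=\int_0^th(x,\tau)\,d\tau$. Both summands of $h$ are nonnegative and nondecreasing in $t$. Moreover, for $t\ge 0$,

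$$(u+t)^p-u^p\le\min\{t^p,\,pu^{p-1}t\},\tag{6}$$

$$(q-1)\min\{u,t\}\,t^{q-1}\le k\le qu(u+t)^{q-1}.\tag{7}$$

For $u\le t$, the lower bound in (7) follows from $(u+t)^q\ge t^q+qut^{q-1}$ and $u^q\le ut^{q-1}$. For $u>t$, use that $k$ increases with $u$.

Define the $C^1$ functional
$$J(v)=\frac12\|v\|^2-\frac1{2^*}\int v_+^{2^*}-\int H(x,v),\qquad v\in X.$$
A nonzero critical point $v$ satisfies $Lv=g(x,v)\ge0$. Hence $v\ge0$, and $u+v$ is a second solution of (P).

Let $S$ be the best Sobolev constant. The next lemma follows the method of [BN, ABC].

**Lemma 8.** Let $\lambda<\Lambda$. If some $0\le W\in X\setminus\{0\}$ satisfies $\sup_{t\ge0}J(tW)<\frac1nS^{n/2}$, then (P) has a second solution.

*Proof.* In this proof constants may depend on $\lambda$ and $\varepsilon$. By (6) and the boundedness of $u$, for every $\eta>0$,
$$g(x,t)\le(f'(u)+\eta)t+C_\eta t^q\qquad(t\ge0).$$
Lemma 7(i) then gives $J(v)\ge c\|v\|^2-C\|v\|^{2^*}$. Also $J(tW)\to-\infty$ as $t\to\infty$. The mountain-pass theorem provides a sequence with $J'(v_j)\to0$ and $J(v_j)\to b\in(0,\frac1nS^{n/2})$.

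By (6) and (7), $0\le h\le C(1+t_+^\rho)$ with $\rho=\max\{p,q-1\}<q$. Hence
$$J(v_j)-\tfrac12J'(v_j)v_j\ge\frac1{2n}\int(v_j)_+^{2^*}-C,\qquad \|v_j\|^2\le C+C\int(v_j)_+^{2^*}.$$
So $(v_j)$ is bounded. A subsequence converges weakly and almost everywhere to some $v$, which is a critical point of $J$.

Suppose $v=0$. By compact embedding, $\int H(x,v_j)\to0$ and $\int h(x,v_j)v_j\to0$. Then both $\|v_j\|^2$ and $\int(v_j)_+^{2^*}$ tend to $nb>0$. Sobolev's inequality gives $nb\ge S^{n/2}$, a contradiction. ∎

Put
$$\gamma=\frac{4(1-s)}{n-2}=(1-s)(q-1),\qquad\kappa=\frac n{n-2}.$$
Then $\gamma\le1$ if and only if $n+4s\ge6$. For $0<a<e^{-1}$ define
$$\Psi(a)=\begin{cases}a^{p+1},&p+1<\kappa,\\ a^{p+1}\log(1/a),&p+1=\kappa,\\ a^{q-p},&p+1>\kappa.\end{cases}$$
Since $2\kappa=q+1$, we always have $\Psi(a)\ge a^{p+1}$. When $\gamma\le1$, substitution gives

$$a_\varepsilon:=\varepsilon^{1/(2-\gamma)},\qquad\varepsilon a_\varepsilon^\gamma=a_\varepsilon^2,\qquad\frac{a_\varepsilon^2}{\Psi(a_\varepsilon)}=c\,\ell(\varepsilon).\tag{8}$$

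**Proof of Theorem 1(b) and (c).** Let $\lambda<\Lambda$, and assume $B_{2R}(0)\subset\Omega$. Take $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. For small $\delta>0$ put
$$U_\delta(x)=\left(\frac{\sqrt{n(n-2)}\,\delta}{\delta^2+|x|^2}\right)^{\frac{n-2}2},\qquad W=\chi U_\delta,\qquad a=\delta^{\frac{n-2}2}.$$

*The principal part.* The estimates of [BN] give
$$\int|\nabla W|^2=S^{n/2}+O(a^2),\qquad\int W^{2^*}=S^{n/2}+O(a^{2^*}).$$
Let $\gamma_0=\min\{\gamma,3/2\}$. Define $s_0\in[s,1)$ by $\gamma_0=\frac{4(1-s_0)}{n-2}$, and $b$ by $\frac1b=\frac12+\frac{1-s_0}n$. Since $\gamma_0<2$, we have $b>\frac n{n-1}$, so $\nabla U_1\in L^b(\mathbb R^n)$. By Sobolev embedding and scaling,
$$[W]_s\le C[W]_{s_0}\le C\|\nabla W\|_b\le C(\delta^{1-s_0}+a)\le Ca^{\gamma_0/2}.$$
Consequently

$$\max_{t\ge0}\Big(\frac{t^2}2\|W\|^2-\frac{t^{2^*}}{2^*}\int W^{2^*}\Big)\le\frac1nS^{n/2}+C(a^2+\varepsilon a^{\gamma_0}).\tag{9}$$

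For small $a$ we have $\|W\|^2\le2S^{n/2}$. So $J(tW)\le\frac1{2n}S^{n/2}$ for $t\le t_0:=(2n)^{-1/2}$, and it remains to consider $t\ge t_0$.

*The gain from $H$.* Let $x\in B_R$ and $\tau\ge1$. By Lemma 6, $u(x)\ge cm$ and $\lambda,m\le C$. Thus (7) gives $h(x,\tau)\ge cm\tau^{q-1}$.

We also have $h(x,\tau)\ge c\lambda\tau^p$. Indeed, if $u\le\tau$, then $(u+\tau)^p-u^p\ge(2^p-1)\tau^p$. If $u>\tau$, then $k\ge(q-1)\tau^q\ge c\lambda\tau^p$. Integrating,
$$H(x,\tau)\ge c(m\tau^q+\lambda\tau^{p+1})\qquad(x\in B_R,\ \tau\ge2).$$

For a small fixed $c_1>0$ and all small $\delta$, we have $t_0W\ge2$ on $\{|x|\le c_1\sqrt\delta\}$. For $j>0$,
$$\int_{|x|\le c_1\sqrt\delta}U_\delta^{\,j}=C_j\,a^{q+1-j}\int_0^{c_1/\sqrt\delta}\frac{\rho^{n-1}\,d\rho}{(1+\rho^2)^{j(n-2)/2}} .$$
The last integral is bounded below, and it is at least $c\log(1/a)$ if $j=\kappa$. Taking $j=q$ and $j=p+1$, we obtain for $t\ge t_0$

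$$\int H(x,tW)\ge cma,\qquad\text{and}\qquad\int H(x,tW)\ge c\lambda\Psi(a)\ \text{ if }p+1\ge\kappa.\tag{10}$$

Both (9) and (10) hold for $a\le a_0$, where $a_0$ is independent of $\varepsilon\le\bar\varepsilon$ and $\lambda<\Lambda_\varepsilon$.

*Part (b).* Here $\gamma_0>1$. For fixed $\lambda$ and $\varepsilon$, we have $C(a^2+\varepsilon a^{\gamma_0})<cma$ when $a$ is small, and Lemma 8 applies. Since $\bar\varepsilon$ was arbitrary, this covers every $\varepsilon>0$.

*Part (c).* Here $\gamma_0=\gamma$. Take $a=a_\varepsilon$, which is at most $a_0$ for small $\varepsilon$. By (8), the error term in (9) is at most $Ca^2$.

Suppose $\lambda\Psi(a)\ge Ma^2$ with $M\ge1$. If $p+1<\kappa$, this implies $m\ge Ma$. So in every case (10) gives $\int H(x,tW)\ge cMa^2$. For a sufficiently large fixed $M$, Lemma 8 applies. By (8), the condition on $\lambda$ is $\lambda\ge C_*\ell(\varepsilon)$. ∎

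## 5. Uniqueness

Assume that $\gamma\le1$, that $\Omega$ is star-shaped, and that $\lambda\le\lambda_0$. Suppose (P) has a solution $u+v$ different from $u=u_\lambda$. By minimality $v\ge0$, and
$$Lv=g:=g(x,v)\ge v^q .$$
Hence $v\in Y_+$. Set
$$r=2+s(q-1)=q+1-\gamma\ge q,\qquad A=\int_\Omega g>0,\qquad E=\int_\Omega v^r>0 .$$
All constants below are independent of $v$. Lemma 4, with $V=v^{q-1}$ and $\psi=\phi=v$, gives

$$E\le C[v]_s^2.\tag{11}$$

By (4) and (5),

$$\lambda u^p\ge cm\,d^p,\qquad f'(u)\le Cd^{p-1},\qquad u+|\nabla u|\le Cm.\tag{12}$$

### Step 1. Linear bounds

By symmetry of $\mathcal B$ and (1),

$$\int d^{-\beta}v=\int g\,L^{-1}(d^{-\beta})\le CA.\tag{13}$$

Since $\beta>1-p$, both $\int v$ and $\int d^{p-1}v$ are at most $CA$.

Following Stampacchia, test $Lv=g$ with $\min\{v,t\}$. The nonlocal term is nonnegative, so Sobolev's inequality gives $St^2|\{v>t\}|^{1/\kappa}\le tA$. Thus

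$$|\{v>t\}|\le C(A/t)^\kappa\qquad(t>0).\tag{14}$$

### Step 2. $E$ controls $A$

We claim that there is $\lambda_1\in(0,\lambda_0]$, independent of $\varepsilon$, such that

$$A+A^\gamma\le CE\qquad\text{if }\lambda\le\lambda_1.\tag{15}$$

Let $g_1=(u+v)^q-u^q$. By (6), $g\le\lambda pu^{p-1}v+g_1$. Hence
$$\lambda\int u^pv\le\mathcal B(u,v)=\int gu\le\lambda p\int u^pv+\int ug_1 .$$
Since $p<1$, (12) gives $\int d^pv\le C\int g_1$.

For each $\eta>0$ we have $d^{p-1}\le\eta d^{-\beta}+C_\eta d^p$. Using (12) and (13),
$$A\le C\int d^{p-1}v+\int g_1\le C\eta A+C_\eta\int g_1 .$$
Fix $\eta$ small. Since $g_1\le C(m^{q-1}v+v^q)$, we get $A\le Cm^{q-1}A+C\int v^q$. So for $\lambda\le\lambda_1$ small enough,

$$A\le C\int v^q.\tag{16}$$

As $1<q\le r$, we have $v^q\le\eta v+C_\eta v^r$ for each $\eta>0$. Together with (13) and (16), this gives $A\le CE$.

Next split the integral in (16) at a level $T>0$. Use (14) on $\{v\le T\}$, noting that $q-\kappa=\kappa-1>0$. This gives
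$$A\le CA(AT)^{\kappa-1}+CT^{\gamma-1}E .$$
Take $T=c/A$, with $c$ small enough to absorb the first term. We obtain $A^\gamma\le CE$, which proves (15).

### Step 3. A Pohozaev inequality for $v$

We use a dilation argument as in [RS]; see [Bi] for the Pohozaev identity of mixed operators.

For $t>1$ let $v_t(x)=t^{(n-2)/2}v(tx)$. Since $\Omega$ is star-shaped, $v_t\in X$. Also $\|\nabla v_t\|_2=\|\nabla v\|_2$ and $[v_t]_s^2=t^{2s-2}[v]_s^2$. Therefore

$$
\varepsilon(t^{2s-2}-1)[v]_s^2=2\mathcal B(v,v_t-v)+\|v_t-v\|^2\ge2\int g\,(v_t-v)+\int_{\Omega\setminus t^{-1}\Omega}|\nabla v|^2 .
$$

Divide by $2(t-1)$ and let $t\downarrow1$. The function $g$ is bounded, $v$ is Lipschitz on $\mathbb R^n$, and $\nabla v$ is continuous on $\overline\Omega$. So we may pass to the limit:

$$(1-s)\varepsilon[v]_s^2+\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu v|^2\le-\int g\,\Big(x\cdot\nabla v+\frac{n-2}2v\Big).\tag{17}$$

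Write $g=v^q+h$. The term $v^q$ contributes zero to the right side, by integration by parts.

The function $x\mapsto H(x,v(x))$ vanishes on $\partial\Omega$ and has the bounded gradient $h\nabla v+(g-f'(u)v)\nabla u$. Hence the right side of (17) equals
$$n\int H(x,v)-\frac{n-2}2\int hv+\int\big(g-f'(u)v\big)\,x\cdot\nabla u .$$
The middle term is nonpositive. The last term is at most $CmA$, by (12) and (13). For the first term, (6), (7) and the inequality $v(u+v)^{q-1}\le g_1\le g$ give
$$H(x,v)\le hv\le\lambda v^{p+1}+qu\,g .$$
Combining these bounds with (11), we conclude that

$$\varepsilon E+\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu v|^2\le C\Big(mA+\lambda\int v^{p+1}\Big).\tag{18}$$

### Proof of Theorem 2(a)

Let $\lambda\le\lambda_1$, so that $m\le\lambda$. Since $v^{p+1}\le v+v^r$, estimates (13), (15) and (18) give $\varepsilon E\le C\lambda E$. As $E>0$, a second solution can exist only if $\lambda\ge\varepsilon/C$. Any positive $c_*<\min\{1/C,\lambda_1/\bar\varepsilon\}$ therefore works. Existence is given by Lemma 6. ∎

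### Proof of Theorem 2(b)

Let $\lambda\le\lambda_1$. For small $\varepsilon$, (2) gives first $\|\Delta v\|_{L^1(\Omega)}\le2A$ and then
$$\Big|\int_{\partial\Omega}\partial_\nu v\Big|=\Big|\int_\Omega\Delta v\Big|\ge A-2C\varepsilon A\ge\frac A2 .$$
Since $x\cdot\nu\ge c>0$, the Cauchy–Schwarz inequality and (18) yield

$$\varepsilon E+A^2\le C\Big(mA+\lambda\int v^{p+1}\Big).\tag{19}$$

Let $a=a_\varepsilon$, which is below $e^{-1}$ for small $\varepsilon$. Put $\tau=A/a$ and $Q=a^{-\gamma}E+\tau^2$. By (8), the left side of (19) equals $a^2Q$. By (15), $\tau^\gamma\le CQ$. Since $\gamma\le1$,

$$\tau^j\le\tau^\gamma+\tau^2\le CQ\qquad(1\le j\le2).\tag{20}$$

We claim that

$$\int v^{p+1}\le C\Psi(a)Q.\tag{21}$$

If $p+1<\kappa$, then (14) gives
$$\int v^{p+1}\le C\int_0^\infty t^p\min\{1,(A/t)^\kappa\}\,dt\le CA^{p+1}=C\Psi(a)\tau^{p+1},$$
and (21) follows from (20).

If $p+1\ge\kappa$, then $1<\kappa<2$ and $a^{p+1}\le a^{q-p}\le\Psi(a)$. We split the integral into three parts and use (13), (14) and the definition of $E$ in turn:

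$$
\begin{aligned}
\int_{\{v\le a\}}v^{p+1}&\le a^p\int v\le Ca^{p+1}\tau,\\
\int_{\{a<v\le1/a\}}v^{p+1}&\le C\tau^\kappa\Big(a^{p+1}+a^\kappa\int_a^{1/a}t^{p-\kappa}\,dt\Big)\le C\Psi(a)\tau^\kappa,\\
\int_{\{v>1/a\}}v^{p+1}&\le a^{r-p-1}E=a^{q-p}\,a^{-\gamma}E .
\end{aligned}
$$

By (20), each part is at most $C\Psi(a)Q$. This proves (21).

Now suppose $\lambda\Psi(a)\le\eta a^2$ with $0<\eta\le\lambda_1$. Since $\Psi(a)\ge a^{p+1}$, we have $\lambda\le\eta a^{1-p}\le\lambda_1$ and $m\le\eta a$. Then (19), (20) and (21) give
$$a^2Q\le C\eta\,a^2Q .$$
Since $Q>0$, this is impossible for a sufficiently small fixed $\eta$. By (8), the condition on $\lambda$ is $\lambda\le c_*\ell(\varepsilon)$. ∎

**Remark.** Theorem 2 needs a geometric hypothesis. In an annulus, $u_\lambda$ is radial by minimality, and the radial functions in $X$ embed compactly in $L^{2^*}$. The proof of Lemma 8 then works in the radial class with no bound on the level. By symmetric criticality, (P) has two solutions in an annulus for all $n$, $s$, $\varepsilon$ and all $0<\lambda<\Lambda_\varepsilon$.
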